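\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\ot}{\otimes}
\newcommand{\otb}{\mathbin{\overline{\otimes}}}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\No}{{\mathcal N}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\ca}{{\mathcal C}}
\newcommand{\nic}{{\mathfrak B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories over $A(H,s)$ by restriction]
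{Module categories over the quasi-Hopf algebras $A(H,s)$ by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galindo and Mombelli on exact module
categories over the basic quasi-Hopf algebras $A(H,s)$ with radical of prime
codimension. A module category is restricted to $\Rep(H)$ and recovered from
one invertible element of an $H$-comodule algebra. The type 1 hypothesis on $H$
is not needed. The uniqueness statement requires a condition on socles, which we
show to be necessary and sufficient.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{module category} over a finite tensor category $\ca$ is an Abelian
category $\Mo$ on which $\ca$ acts, associatively up to coherent isomorphisms.
Following Etingof and Ostrik \cite{eo}, one calls $\Mo$ \emph{exact} when the
projective objects of $\ca$ send all objects of $\Mo$ to projective ones.

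\medbreak

If $H$ is a finite-dimensional Hopf algebra, each exact indecomposable module
category over $\Rep(H)$ comes from a right $H$-simple comodule algebra
\cite{AM}. Explicit lists are known in several cases, among them:
\begin{itemize}
\item[1.] Taft algebras and finite supergroups \cite{eo},
\item[2.] liftings of quantum linear spaces \cite{Mo2},
\item[3.] pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$ \cite{GIM},
\item[4.] the small quantum group $u_q(\mathfrak{sl}_2)$ \cite{Mo1}, \cite{NSS}.
\end{itemize}

Galindo and Mombelli \cite{GaM} treated the quasi-Hopf algebras $A=A(H,s)$ of
Angiono \cite{A}, which generalize those of \cite{Ge}, \cite{EG}. Here $H$ is a
pointed Hopf algebra with group $C_{p^2}$, $p$ prime, and $A$ is a subalgebra of
index $p$ in a twist of $H$. To an $H$-comodule algebra $K$ whose socle $K_0$
contains $C_p$ they attach an $A$-comodule algebra $\widehat K$. Their main
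theorem \cite[Thm.~6.12]{GaM} asserts, for $H$ ``of type 1'', that every exact
indecomposable $\Rep(A)$-module category is of the form ${}_{\widehat K}\Mo$, and
that it determines $K$ up to equivariant Morita equivalence. Their proof passes
from $\Rep(A)$ to $\Rep(H)$ by equivariantization, a method developed further in
\cite{MN}. It relies on the description of module categories over an
equivariantization, on crossed systems for quasi-Hopf algebras and their
comodule algebras, and on a case analysis using monomial bases. We know of no
other proof.

\medbreak

The purpose of this paper is to prove the theorem without those tools. We pull a
$\Rep(A)$-module category back along the restriction functor $\Rep(H)\to\Rep(A)$
and write the result as ${}_K\Mo$. All that is lost is the action of those
$A$-linear maps between $H$-modules that are not $H$-linear. These are generated
by one isomorphism between one-dimensional modules, which acts through a unit
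$u\in K$. This unit generates the required copy of $C_p$ in $K$, and it
determines the original module category. Apart from the construction of $A$, the
proof quotes only the general results of \cite{AM} on Hopf algebras, and it does
not use the type 1 hypothesis.

\medbreak

The uniqueness assertion of \cite[Thm.~6.12]{GaM} is false if the socles of the
two comodule algebras are allowed to differ, see Remark \ref{rmk:counter}. We
prove it whenever the socles agree, and show that it fails in every other case.
We also recover the classification for quantum linear spaces
\cite[Thm.~6.14]{GaM}, with a correction for $p=2$.

\medbreak

The idea behind the unit $u$ comes from de-equivariantization \cite{DGNO}.
Angiono \cite{A} showed that $\Rep(A)$ is a de-equivariantization of $\Rep(H)$,
and identity \eqref{central} below is an instance of the centrality condition of
Angiono, Galindo and Pereira \cite{AGP}. We do not use these results. Lemma
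\ref{socle} (1), Lemma \ref{morita} and the first assertion of Lemma
\ref{standard} are known; we give references and short proofs.

\medbreak

The paper is organized as follows. Section \ref{s:prelim} fixes notation and
states what we quote. Section \ref{s:comod} treats right simple comodule
algebras and the algebras $\widehat K$. Section \ref{s:res} contains the
restriction argument. In Section \ref{s:main} we deduce the main theorem and
apply it to quantum linear spaces.

\section{Preliminaries and notation}\label{s:prelim}

We work over an algebraically closed field $\ku$ of characteristic zero.
Algebras, modules and comodules are finite-dimensional, and functors are
$\ku$-linear. We write $\Ad a$ for the map $x\mapsto axa^{-1}$.

\subsection{Module categories and comodule algebras}
The action of a tensor category on a module category is denoted by $\otb$. It is
exact in each variable, and its associativity isomorphisms are
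$m_{X,Y,M}:(X\ot Y)\otb M\to X\otb(Y\otb M)$. A module functor $(\Fc,c)$ has
natural isomorphisms $c_{X,M}:\Fc(X\otb M)\to X\otb\Fc(M)$, compatible with the
unit, such that
\begin{equation}\label{modfun}
(\id_X\otb c_{Y,M})\,c_{X,Y\otb M}\,\Fc(m_{X,Y,M})=m_{X,Y,\Fc(M)}\,c_{X\ot Y,M}.
\end{equation}

Let $(K,\lambda,\Phi_\lambda)$ be a left comodule algebra over a quasi-Hopf
algebra $B$, in the sense of \cite[\S 4.1]{GaM}. The category ${}_K\Mo$ of left
$K$-modules is a module category over $\Rep(B)$: the algebra $K$ acts on
$X\ot M$ through $\lambda:K\to B\ot K$, and $m$ is the action of
$\Phi_\lambda\in B\ot B\ot K$. Comodule algebras with equivalent module
categories are \emph{equivariantly Morita equivalent}.

Over a Hopf algebra $H$ we consider only ordinary comodule algebras, those with
$\Phi_\lambda=1$, and we write $\lambda(k)=k_{(-1)}\ot k_{(0)}$. A nonzero $K$ is
\emph{right $H$-simple} if $0$ and $K$ are its only right ideals that are
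subcomodules. A bimodule over comodule algebras is \emph{equivariant} if it has
an $H$-coaction for which both actions are colinear.

\begin{teo}\label{AM}\cite[Thm.~3.3, Props.~1.23, 1.24]{AM}
Let $H$ be a Hopf algebra.
\begin{itemize}
\item[1.] Every exact indecomposable module category over $\Rep(H)$ is
equivalent to ${}_K\Mo$ for a right $H$-simple comodule algebra $K$.
\item[2.] If $K,K'$ are right $H$-simple, every equivalence
${}_{K'}\Mo\to{}_K\Mo$ of module categories is isomorphic to $P\ot_{K'}-$ for an
invertible equivariant $(K,K')$-bimodule $P$, with
$c(w\ot x\ot v)=w_{(-1)}x\ot w_{(0)}\ot v$.\qed
\end{itemize}
\end{teo}

\subsection{The quasi-Hopf algebras $A(H,s)$}\label{s:AHs}
Fix a prime $p$ and a primitive $p^2$-th root of unity $q$. Let
$C_{p^2}=\langle\chi\rangle$, $\sigma=\chi^p$ and $C_p=\langle\sigma\rangle$.
From now on $H=\nic(V)\#\ku C_{p^2}$ is the bosonization of a finite-dimensional
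Nichols algebra. It is generated by $\chi$ and a basis $x_1,\dots,x_\theta$ of
$V$, with
\[
\chi x_i\chi^{-1}=q^{d_i}x_i,\qquad \Delta(x_i)=x_i\ot1+\chi^{-b_i}\ot x_i .
\]
We fix $1\le s\le p-1$ and assume that $b_i\equiv sd_i \pmod p$ for all $i$.

Let $1_i\in\ku C_{p^2}$, $i\in\mathbb Z/p^2$, be the primitive idempotents, with
$\chi1_i=q^i1_i$. The twist $J_s$ of \cite[\S 6.1]{GaM} is
\[
J=\sum_{i,j}q^{sjp\lfloor i/p\rfloor}\,1_i\ot1_j
 =\sum_i1_i\ot\sigma^{s\lfloor i/p\rfloor}.
\]
The twisted coproduct is $\Delta_J=(\Ad J)\Delta$, and the associator $\Phi_s$
is defined by
\begin{equation}\label{assoc}
\Phi_s\,(J\ot1)\,(\Delta\ot\id)(J)=(1\ot J)\,(\id\ot\Delta)(J).
\end{equation}
It lies in $(\ku C_p)^{\ot3}$, and the subalgebra $A=A(H,s)$ generated by
$\sigma,x_1,\dots,x_\theta$ is a quasi-Hopf algebra with coproduct $\Delta_J$
and associator $\Phi_s$ \cite[Prop.~3.1.1]{A}. Note that $\chi$ normalizes $A$
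and that $H=\bigoplus_{a=0}^{p-1}A\chi^a$.

Let $\gamma$ be the character of $H$ with $\gamma(\chi)=q^p$ and
$\gamma(x_i)=0$. It agrees with the counit on $A$. The algebra automorphism
$\beta(h)=h_{(1)}\gamma(h_{(2)})$ fixes the $x_i$ and multiplies $\chi$ by
$q^p$, so its algebra of fixed points is $A$. Moreover,
\begin{equation}\label{central}
\beta(h)=\gamma(h_{(1)})\,\sigma^sh_{(2)}\sigma^{-s},\qquad h\in H.
\end{equation}
Indeed, the right side is an algebra map that sends $\chi$ to $q^p\chi$ and
$x_i$ to $q^{p(sd_i-b_i)}x_i=x_i$.

\section{Right simple comodule algebras}\label{s:comod}

\subsection{Socles and equivalences}
For an $H$-comodule algebra $K$ and $g\in C_{p^2}$ put
$K(g)=\{k\in K:\lambda(k)=g\ot k\}$, and call the nonzero elements of these
spaces \emph{homogeneous}. Since $H$ is pointed, every nonzero comodule has a
homogeneous element, and the socle of $K$ is $K_0=\bigoplus_gK(g)$. For the
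first part of the next lemma compare \cite[Prop.~4.4]{Mo1}.

\begin{lema}\label{socle}
\begin{itemize}
\item[1.] $K$ is right $H$-simple if and only if its homogeneous elements are
units. In that case $K$ has trivial coinvariants, and $K_0\simeq\ku F$ for a
subgroup $F\subseteq C_{p^2}$.
\item[2.] If $K$ is right $H$-simple, a colinear algebra automorphism $\delta$
of $K$ that fixes $K_0$ pointwise is the identity.
\end{itemize}
\end{lema}

\begin{proof}
1. If $e$ is homogeneous, the right ideal $eK$ is a subcomodule. Conversely,
every nonzero subcomodule contains such an $e$. This proves the equivalence.
When it holds, $K(1)$ is a division algebra, hence equal to $\ku$. So the
nonzero $K(g)$ are lines, indexed by a subgroup $F$. As $F$ is cyclic, rescaling
a generator gives $K_0\simeq\ku F$.

2. Otherwise the image of $\delta-\id$ is a nonzero subcomodule, so
$\delta(b)=b+e$ for some $b\in K$ and some homogeneous $e$. Then $z=be^{-1}$
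satisfies $\delta(z)=z+1$. Thus $z$ and $z+1$ have the same minimal polynomial,
which is impossible in characteristic zero.
\end{proof}

For $g\in C_{p^2}$, a \emph{$g$-isomorphism} $\psi:K\to K'$ is an algebra
isomorphism with $\lambda'\psi=(\Ad g\ot\psi)\lambda$. It maps each $K(h)$ onto
$K'(h)$, and its composite with a $g'$-isomorphism is a $gg'$-isomorphism.
Restriction of scalars along $\psi$, with $c_{X,M}=g^{-1}\ot\id$, is an
equivalence of module categories $\psi^*:{}_{K'}\Mo\to{}_K\Mo$. The converse is
due to Garc\'\i a Iglesias and Mombelli \cite[Thm.~4.2]{GIM}; see also
\cite[Thm.~3.11]{NSS}.

\begin{lema}\label{morita}
If $K,K'$ are right $H$-simple, every equivalence of module categories
${}_{K'}\Mo\to{}_K\Mo$ is isomorphic to $\psi^*$ for some $g\in C_{p^2}$ and
some $g$-isomorphism $\psi$.
\end{lema}

\begin{proof}
Take $P$ as in Theorem \ref{AM} (2), and $0\ne w\in P$ with coaction
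$g^{-1}\ot w$. The functor $-\ot_KP$ is an equivalence between the categories of
equivariant right modules, so $P\simeq K\ot_KP$ is a simple equivariant right
$K'$-module. Hence the map $K'\to P$, $k'\mapsto wk'$, is surjective. It is
injective because $K'$ is right $H$-simple. Since $K\simeq\End_{K'}(P)$, the
rule $kw=w\psi(k)$ defines an algebra isomorphism $\psi:K\to K'$. Applying the
coaction to this rule shows that $\psi$ is a $g$-isomorphism, and
$w\ot v\mapsto v$ identifies $P\ot_{K'}-$ with $\psi^*$.
\end{proof}

\subsection{The comodule algebras $\widehat K$}
Let $K$ be right $H$-simple. The notation $K_0\supseteq C_p$ will mean that $K$
comes with a colinear algebra embedding of $\ku C_p$. As $\sigma^s$ generates
$C_p$, this is the same as an element
\[
u\in K(\sigma^s)\quad\text{with}\quad u^p=1 .
\]
Then $K_0$ is $\ku C_p$ or $\ku C_{p^2}$. Through the embedding we regard
$\Phi_s$ as an element of $A\ot A\ot K$, and $J$ becomes
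$J_K=\sum_i1_i\ot u^{\lfloor i/p\rfloor}\in H\ot K$. Equation \eqref{assoc}
gives
\begin{equation}\label{assocK}
\Phi_s\,(J\ot1)\,(\Delta\ot\id)(J_K)=(1\ot J_K)\,(\id\ot\lambda)(J_K).
\end{equation}

\begin{defi}\cite[\S 6.3]{GaM}
Set $\widehat\lambda=(\Ad J_K)\lambda$ and
$\widehat K=\widehat\lambda^{-1}(A\ot K)$.
\end{defi}

\begin{lema}\label{hat}
The algebra $\widehat K$ is the set of fixed points of the colinear algebra
automorphism
\[
\phi(k)=\gamma(k_{(-1)})\,uk_{(0)}u^{-1}.
\]
If $K_0=\ku C_p$ then $\widehat K=K$. If $K_0=\ku C_{p^2}$ and
$0\neq e\in K(\chi)$, then $\phi(e)=q^pe$ and
$K=\bigoplus_{a=0}^{p-1}\widehat Ke^a$. In both cases $(\widehat K,\lambda)$ is
a right $H$-simple comodule algebra with socle $\ku C_p$.
\end{lema}

\begin{proof}
By \eqref{central}, both $\lambda\phi$ and $(\id\ot\phi)\lambda$ are equal to
$(\beta\ot\Ad u)\lambda$, so $\phi$ is colinear. From $\beta(1_i)=1_{i-p}$ we
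get $(\beta\ot\id)(J_K)=J_K(1\ot u)$, and therefore
$(\beta\ot\id)\widehat\lambda=\widehat\lambda\phi$. Since $\widehat\lambda$ is
injective and $A$ is the fixed algebra of $\beta$, the first claim follows.

The socle is commutative, so $\phi$ acts on $K(g)$ by the scalar $\gamma(g)$. By
Lemma \ref{socle} (2) we have $\phi=\id$ if $K_0=\ku C_p$, and $\phi^p=\id$ if
$K_0=\ku C_{p^2}$. In the second case the eigenspaces of $\phi$ are the spaces
$\widehat Ke^a$. The last claim follows from Lemma \ref{socle} (1).
\end{proof}

In particular
$\widehat\lambda(\widehat K)\subseteq(A\ot K)\cap(H\ot\widehat K)=A\ot\widehat K$.
The triple $(\widehat K,\widehat\lambda,\Phi_s)$ is an $A$-comodule algebra. Its
quasi-coassociativity is the coassociativity of $\lambda$, conjugated by
\eqref{assocK}. The pentagon and normalization axioms are those of $\Phi_s$,
because $\widehat\lambda(u)=\sigma^s\ot u$. From now on ${}_{\widehat K}\Mo$
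denotes the resulting module category over $\Rep(A)$.

\section{Restriction of module categories}\label{s:res}

Restriction of modules is a tensor functor $T:\Rep(H)\to\Rep(A)$, with tensor
structure $J:T(X\ot Y)\to TX\ot TY$. So a $\Rep(A)$-module category $\Mo$ gives
a $\Rep(H)$-module category $T^*\Mo$, with action $TX\otb M$ and associativity
$m\circ(J\otb\id)$.

\begin{lema}\label{descent}
Let $\Mo,\No$ be module categories over $\Rep(A)$.
\begin{itemize}
\item[1.] If $\Mo$ is exact and indecomposable, so is $T^*\Mo$.
\item[2.] Let $(\Fc,c):T^*\Mo\to T^*\No$ be an equivalence of module categories.
If $c$ is natural with respect to all $A$-linear maps between $H$-modules, then
$\Mo\simeq\No$ as module categories over $\Rep(A)$.
\end{itemize}
\end{lema}

\begin{proof}
Since $H$ is free over $A$, the functor $T$ preserves free modules, and every
$A$-module $Z$ has a presentation $TX_1\to TX_0\to Z\to0$ with $X_0,X_1$ free.

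1. Exactness follows because $T$ preserves projectives. A direct summand of
$T^*\Mo$ is stable under $\Rep(A)$, since $Z\otb M$ is a quotient of
$TX_0\otb M$. So $T^*\Mo$ is indecomposable.

2. Passing to cokernels, $c$ induces isomorphisms
$c_{Z,M}:\Fc(Z\otb M)\to Z\otb\Fc(M)$. Maps of $A$-modules lift to free
presentations, so these isomorphisms are well defined and natural. By hypothesis
they are the given ones when $Z=TX$. Naturality with respect to $J$ turns
\eqref{modfun} for the $H$-modules $X,Y$ into \eqref{modfun} for the $A$-modules
$TX,TY$. This identity passes to quotients, hence holds for all $A$-modules. The
unit axiom is unchanged.
\end{proof}

We say that an $A$-linear map $f:X\to Y$ between $H$-modules has \emph{degree}
$a\in\mathbb Z$ if $\chi f=q^{pa}f\chi$. Maps of degree $0$ are $H$-linear. The
operator $f\mapsto\chi f\chi^{-1}$ on $\Hom_A(X,Y)$ has trivial $p$-th power, so
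every $A$-linear map is a sum of maps of degrees $0,\dots,p-1$.

Suppose we are given an equivalence ${}_K\Mo\to T^*\Mo$ of module categories.
Transporting the action, we may write it as $(\Id,c)$, with
$c_{X,M}:X\ot M\to TX\otb M$. For an $A$-linear map $f:X\to Y$ between
$H$-modules define the $K$-linear map
\[
f_M=c_{Y,M}^{-1}\,(f\otb\id_M)\,c_{X,M}:X\ot M\to Y\ot M .
\]
It is natural in $M$, it is linear and functorial in $f$, and it equals
$f\ot\id$ when $f$ is $H$-linear. If $f':X'\to Y'$ is a second such map, then
$J^{-1}(f\ot f')J:X\ot X'\to Y\ot Y'$ is $A$-linear and
\begin{equation}\label{product}
\big(J^{-1}(f\ot f')J\big)_M=f_{Y'\ot M}\circ(\id_X\ot f'_M).
\end{equation}
To see this, note that \eqref{modfun} says
$m\,(J\otb\id)\,c_{X\ot X',M}=(\id\otb c_{X',M})\,c_{X,X'\ot M}$, and transport
$f\otb(f'\otb\id_M)$ along the two sides. The naturality of $m$ gives the left
side of \eqref{product}, and that of $c$ in $M$ gives the right side.

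We first compute $f_M$ in the expected examples; compare \cite[Lemma 6.8]{GaM}.

\begin{lema}\label{standard}
Let $K$ be right $H$-simple with $K_0=\ku C_p$. Then
$(\Id,J_K):{}_K\Mo\to T^*({}_{\widehat K}\Mo)$ is an equivalence of module
categories, and for this equivalence
\begin{equation}\label{formula}
f_M=f\ot u^{-a}\qquad\text{whenever $f$ has degree $a$.}
\end{equation}
\end{lema}

\begin{proof}
We have $\widehat K=K$, the element $J_K$ intertwines $\lambda$ and
$\widehat\lambda$, and \eqref{assocK} is \eqref{modfun}. If $f$ has degree $a$
then $1_{i+pa}f=f1_i$, whence $J_K(f\ot u^{-a})=(f\ot\id)J_K$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $\Mo$ be a module category over $\Rep(A)$, and suppose that
$T^*\Mo\simeq{}_K\Mo$ with $K$ right $H$-simple. Then $K_0=\ku C_p$, and
$\Mo\simeq{}_{\widehat K}\Mo$ for a suitable choice of $u$.
\end{prop}

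\begin{proof}
Let $L=\ku$ be the $H$-module with character $\gamma$. The identity map
$t:L\to\ku$ onto the trivial module is $A$-linear, of degree $-1$. The maps
$t_M$ form a natural automorphism of the forgetful functor of ${}_K\Mo$, so they
are the action of a unit $u\in K$. Their $K$-linearity means that
\begin{equation}\label{inner}
\gamma(k_{(-1)})\,uk_{(0)}u^{-1}=k,\qquad k\in K.
\end{equation}

We apply \eqref{product} twice. First, $J$ acts trivially on $X\ot L$ and on
$X\ot\ku$, so
\[
(\id_X\ot t)_M=\id_X\ot u .
\]
Let $f:X\to Y$ have degree $a\ge0$. Composing $f$ with the $a$ maps $\id\ot t$
in $X\ot L^{\ot a}\to\dots\to X\ot L\to X$ gives a map of degree $0$. Hence
$f_M\circ(\id\ot u^a)=f\ot\id$. The identity of $\ku$ has degree $p$, so
$u^p=1$. Thus \eqref{formula} holds in all degrees.

Second, $J$ acts trivially on $\ku\ot X$, and as $\id\ot\sigma^s$ on $L\ot X$.
So $J^{-1}(t\ot\id_X)J$ is the map $L\ot X\to X$, $x\mapsto\sigma^sx$, which has
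degree $-1$. By \eqref{formula} and \eqref{product}, the element $\sigma^s\ot u$
acts on $X\ot M$ as $t_{X\ot M}$, that is, as $\lambda(u)$. Taking $X=H$ and
$M=K$ we obtain
\[
\lambda(u)=\sigma^s\ot u .
\]

Therefore $K_0\supseteq C_p$. Equation \eqref{inner} says that $\phi=\id$, so
$K_0=\ku C_p$ by Lemma \ref{hat}. By Lemma \ref{standard}, the categories $\Mo$
and ${}_{\widehat K}\Mo$ induce the same maps $f_M$ on ${}_K\Mo$. In other
words, the structure isomorphisms $c_{X,M}J_K^{-1}$ of the composite equivalence
$T^*({}_{\widehat K}\Mo)\to{}_K\Mo\to T^*\Mo$ are natural for all $A$-linear
maps. Lemma \ref{descent} (2) finishes the proof.
\end{proof}

\section{Module categories over the quasi-Hopf algebras $A(H,s)$}\label{s:main}

\subsection{Exact module categories over $\Rep(A(H,s))$}
We can now prove the main result.

\begin{teo}\label{main}
Let $H$ and $s$ be as in Section \ref{s:AHs}.
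\begin{itemize}
\item[1.] For every exact indecomposable module category $\Mo$ over
$\Rep(A(H,s))$ there is a right $H$-simple comodule algebra $K$, with trivial
coinvariants and $K_0=\ku C_p$, such that $\Mo\simeq{}_{\widehat K}\Mo$.
\item[2.] Let $K,K'$ be right $H$-simple comodule algebras whose socles contain
$C_p$, and suppose that ${}_{\widehat K}\Mo\simeq{}_{\widehat{K'}}\Mo$ over
$\Rep(A(H,s))$. Then $K$ and $K'$ are equivariantly Morita equivalent if and
only if $\dim K_0=\dim K'_0$.
\end{itemize}
In particular, the algebra $K$ in {\rm (1)} is unique up to equivariant Morita
equivalence.
\end{teo}

\begin{proof}
1. By Lemma \ref{descent} (1) and Theorem \ref{AM} (1) we have
$T^*\Mo\simeq{}_K\Mo$ with $K$ right $H$-simple. Apply Proposition \ref{key}.
The coinvariants are trivial by Lemma \ref{socle}.

\smallbreak

2. The condition on socles is necessary by Lemma \ref{morita}. For the converse,
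apply $T^*$ to the given equivalence. By Lemmas \ref{hat} and \ref{standard},
the $H$-comodule algebras $(\widehat K,\lambda)$ and $(\widehat{K'},\lambda')$
are equivariantly Morita equivalent. If both socles are $\ku C_p$, these
algebras are $K$ and $K'$, and we are done.

Suppose that both socles are $\ku C_{p^2}$, and choose nonzero $e\in K(\chi)$
and $e'\in K'(\chi)$. As $e$ is an eigenvector of $\phi$, the map $\Ad e$
restricts to a $\chi$-automorphism of $\widehat K$; the same holds for $e'$ and
$\widehat{K'}$. Lemma \ref{morita} gives a $\chi^j$-isomorphism
$\widehat K\to\widehat{K'}$. Composing it with $(\Ad e)^{-j}$ we get a colinear
isomorphism $\psi:\widehat K\to\widehat{K'}$. Rescale $e'$ so that
$\psi(e^p)=e'^{\,p}$. The automorphism $(\Ad e)^{-1}\psi^{-1}(\Ad e')\psi$ of
$\widehat K$ is colinear and fixes the socle, so it is the identity by Lemma
\ref{socle} (2). By Lemma \ref{hat}, the rule $be^a\mapsto\psi(b)e'^{\,a}$, for
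$b\in\widehat K$, is then an isomorphism of comodule algebras $K\to K'$.
\end{proof}

\begin{rmk}
In \cite{GaM}, a comodule algebra is \emph{of type 1} if it has a basis of
monomials $y_1^{r_1}\cdots y_n^{r_n}e_h$, with $h$ in a subgroup $F$ and
$e_{\chi^a}y_l=q^{ad_l}y_le_{\chi^a}$, and a comodule embedding $\iota$ into $H$
with $\iota(y_l)=x_l$, $\iota(e_h)=h$. Such an algebra has socle $\ku F$, so it
is right $H$-simple. When $H$ is of type 1, every right $H$-simple comodule
algebra is equivariantly Morita equivalent to one of these.

In that case $K$ in Theorem \ref{main} (1) can be taken of type 1, with
$u=e_{\sigma^s}$, since Proposition \ref{key} applies to any right $H$-simple
representative of $T^*\Mo$. To match $u$, multiply the $e_h$ by a character
$\rho$ of $C_p$, extend $\rho$ to a character of $H$, and compose $\iota$ with
$(\id\ot\rho^{-1})\Delta$.
\end{rmk}

\begin{rmk}\label{rmk:counter}
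The condition on socles does not appear in \cite[Thm.~6.12 (2)]{GaM}, and it
cannot be omitted. Take $K=H$ and its left coideal subalgebra $K'=A$, both with
coaction $\Delta$ and $u=\sigma^s$. Then
$\widehat K=\widehat{K'}=(A,\Delta_J,\Phi_s)$. But $K$ has $p^2$ simple modules
and $K'$ has $p$.
\end{rmk}

\subsection{Some classification results}
The same argument decides exactly when two of the module categories in Theorem
\ref{main} (1) are equivalent.

\begin{prop}\label{criterion}
Let $(K,u)$ and $(K',u')$ be right $H$-simple with socle $\ku C_p$. Then
${}_{\widehat K}\Mo\simeq{}_{\widehat{K'}}\Mo$ if and only if, for some
$g\in C_{p^2}$, there is a $g$-isomorphism $\psi:K\to K'$ with
$\psi(u)=\gamma(g)u'$.
\end{prop}

\begin{proof}
By Lemmas \ref{descent} (2) and \ref{standard}, the two categories are
equivalent if and only if some equivalence $(\Fc,c):{}_{K'}\Mo\to{}_K\Mo$ over
$\Rep(H)$ satisfies $c_{Y,M}\Fc(f_M)=f_{\Fc(M)}c_{X,M}$ for all $A$-linear
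$f:X\to Y$. By Lemma \ref{morita} we may take $\Fc=\psi^*$. For $f$ of degree
$a$ the condition reads $g^{-1}f\ot u'^{\,-a}=fg^{-1}\ot\psi(u)^{-a}$. Since
$g^{-1}f=\gamma(g)^{-a}fg^{-1}$, and $t$ has degree $-1$, it holds for all $f$
exactly when $\psi(u)=\gamma(g)u'$.
\end{proof}

Now let $V\neq0$ be a quantum linear space. This means that the scalars
$q_{ij}=q^{-b_id_j}$ satisfy $q_{ii}\ne1$, and $q_{ij}q_{ji}=1$ for $i\ne j$.
As $b_i\equiv sd_i\pmod p$, the first condition gives $p\nmid b_id_i$. For
$i\neq j$ the second then gives $p\mid 2sd_id_j$, so that $p=2$ and
$b_id_i\equiv-b_jd_j\pmod4$. Hence either $\theta=1$ or $p=\theta=2$.

Put $g_i=\chi^{-b_i}$. For $\xi\in\ku^\theta$ and $\alpha\in\ku$, let
$\Ac(V,\xi,\alpha)$ be generated by the group algebra
$\bigoplus_{h\in C_p}\ku e_h$ and $v_1,\dots,v_\theta$, with relations
\[
e_\sigma v_i=q^{pd_i}v_ie_\sigma,\qquad v_i^{p^2}=\xi_i,\qquad
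v_1v_2-q_{12}v_2v_1=\alpha\,e_{g_1g_2}.
\]
If $\theta=1$, the last relation and the parameter $\alpha$ are omitted. The
coaction is $\lambda(e_h)=h\ot e_h$, $\lambda(v_i)=x_i\ot1+g_i\ot v_i$, and we
take $u=e_{\sigma^s}$. Identify $V$ with the span of the $v_i$. For a
$\ku C_{p^2}$-subcomodule $W\subseteq V$, let $\Ac(W,\xi,\alpha)$ be the
subalgebra generated by $W$ and $u$. Mombelli \cite[Thm.~4.6]{Mo2} gives a
family of right $H$-simple comodule algebras that represents all exact
indecomposable module categories over $\Rep(H)$. Its members with socle
$\ku C_p$ are the algebras $\Ac(W,\xi,\alpha)$.

\begin{teo}\label{qls}
Let $V\neq0$ be a quantum linear space.
\begin{itemize}
\item[1.] Every exact indecomposable module category over $\Rep(A(H,s))$ is
equivalent to some ${}_{\widehat\Ac(W,\xi,\alpha)}\Mo$.
\item[2.] The triples $(W,\xi,\alpha)$ and $(W',\xi',\alpha')$ give equivalent
module categories if and only if $\Ac(W',\xi',\alpha')$ is isomorphic to
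$\Ac(W,\xi,\alpha)$ or to $\Ac(\chi\cdot W,\xi,-\alpha)$ by a colinear
isomorphism preserving $u$. For $W=W'=V$ this means $\xi'=\xi$ and
$\alpha'=\pm\alpha$.
\end{itemize}
\end{teo}

\begin{proof}
1. Apply Proposition \ref{key} with $K$ in Mombelli's family. Multiplying the
$e_h$ by a character, so that $u=e_{\sigma^s}$, only rescales $\alpha$.

2. The assignment $v_i\mapsto q^{d_i}v_i$, $u\mapsto q^pu$ defines a
$\chi$-isomorphism $\Ac(V,\xi,\alpha)\to\Ac(V,\xi,-\alpha)$. Indeed, only the
last relation is affected, and when $p=\theta=2$ the congruence
$b_1d_1\equiv-b_2d_2\pmod 4$ gives $q^{b_1+b_2+d_1+d_2}=-1$. This map carries
$\Ac(W,\xi,\alpha)$ onto $\Ac(\chi\cdot W,\xi,-\alpha)$, and $\chi^2\cdot W=W$.
Composing with its iterates reduces Proposition \ref{criterion} to the case
$g=1$, which is the first claim. Finally, let $W=W'=V$ and let $\psi$ be a
colinear isomorphism onto $K'=\Ac(V,\xi',\alpha')$ preserving $u$. Then
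$\psi(v_i)-v_i\in K'(g_i)=0$, because $g_i\notin C_p$. So $\psi$ matches the
generators, and hence the parameters.
\end{proof}

For $\theta=1$, and in particular for every odd $p$, we obtain one module
category with $W=0$ and a family without repetitions indexed by $\xi\in\ku$, in
agreement with \cite[Thm.~6.14]{GaM}. For $p=\theta=2$, the identification of
$(W,\xi,\alpha)$ with $(\chi\cdot W,\xi,-\alpha)$ must be added to the statement
given there.

\end{document}
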